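\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\Z}{\mathbb Z}

\begin{document}
\title{A short proof of the travel time estimate\\
in supercritical Bernoulli percolation}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
For site percolation on $\Z^3$ with $\theta(p)>0$, Cerf showed that, outside an
event of probability at most $1/n^\alpha$, any two sites of the box $\Lambda(n)$
can be linked inside the box through at most $\kappa(\ln n)^2$ closed sites.
We give a short proof which uses only independence and the symmetries of the cube.
It yields the better bound $\kappa\ln n$, with an explicit constant.
\end{abstract}

\section{Introduction}
Let the sites of $\Z^3$ be independently open with probability $p$ and closed
otherwise, and let $\theta(p)$ be the probability that the origin lies in an
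infinite open cluster. What does the condition $\theta(p)>0$ tell us about the
connections inside the finite box $\Lambda(n)=[-n,n]^3\cap\Z^3$?
Cerf \cite{C} gave an answer in terms of the number of closed sites that a path
has to cross. We prove his theorem in the following stronger form.

\begin{theorem}
\label{main}
Suppose that $\theta(p)>0$. Let $\alpha>0$ and set
$\kappa=600(\alpha+14)/\theta(p)$. Then
$$\forall n\geq 2\qquad
P\left(\begin{array}{c}
\text{any two sites of $\Lambda(n)$ are linked}\\
\text{by a path in $\Lambda(n)$ which contains}\\
\text{at most $\kappa\ln n$ closed sites}
\end{array}\right)\,\geq\,1-\frac1{n^\alpha}\,.$$
\end{theorem}

\noindent
Theorem 1.1 of \cite{C} is the same estimate with a constant times $(\ln n)^2$
in place of $\kappa\ln n$. It follows at once, since $\ln n\leq(\ln n)^2/\ln2$.

The proof in \cite{C} uses the BK and FKG inequalities to control the travel times
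in all the cubes and all the balls contained in $\Lambda(n)$. Two iterative
constructions follow: one moves away from the boundary with cubes, the other
approaches the target with a tiling of the sphere into $48$ triangles.
Another route is now available. As noted in \cite{C}, slab arguments \cite{GM}
give the order $\ln n$ when $p>p_c$. Moreover $\theta(p_c)=0$ was proved in 2026,
following a reduction due to Kozma and Nitzan \cite{KN} (see \cite{BR} for an
exposition and the original references, and \cite{O} for the site model on $\Z^3$).
So the order $\ln n$ can also be deduced from these much deeper results.
We use none of them, and our contribution is the proof.

We grow the set of the sites which can be reached from $x$ through at most $k$
closed sites. At the price of one more closed site, the exploration can be
restarted from any site of this set, as if nothing had been revealed
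(lemma~\ref{restart}). We restart from the site which minimizes an explicit
function $V$ vanishing only at the origin. A single cube shows that, with
probability at least $\theta(p)/24$, this lowers the minimum of $V$ by a fixed
factor (lemma~\ref{cube}). The expected minimum therefore decays exponentially
in $k$, and the theorem follows. As an attempt needs only a positive probability
of success, no correlation inequality is required. As $V$ takes care of both the
boundary and the target, no sphere is required.

Several ingredients are borrowed. The growing sets are a variant of the layers in
the proof of lemma 3.1 of \cite{C}. The $24$ quarter faces, and the doubling of the
distance to the boundary, come from section 4 of \cite{C}, and Cerf mentions that
cubes alone would suffice, with more geometric computations. Steering with parts
of faces goes back to \cite{BGN,GM}. The restart is modelled on the sprinkling
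of \cite{GM}, except that we pay with a closed site instead of increasing $p$.
The use of $V$ is a standard Lyapunov function argument.
For a long account of attempts to exploit the hypothesis $\theta(p)>0$,
see \cite{C2}; we have consulted only its opening sections.

\section{Basic notation}
We fix $n\geq2$ and we write $\Lambda=\Lambda(n)$ and $\theta=\theta(p)$.
A path is a sequence $z_0,\dots,z_\ell$ of sites \emph{of $\Lambda$} in which
consecutive sites are nearest neighbours. Its cost is the number of indices
$i<\ell$ such that $z_i$ is closed. Note that the last site is not charged.
The travel time $t(x,y)$ is the least cost of a path from $x$ to $y$. Clearly
$$t(x,x)=0\,,\qquad t(x,y)\,\leq\,t(x,z)+t(z,y)\,.$$
For $z\in\Lambda$ and $W\subset\Lambda$, we write $z\longrightarrow W$ if
$t(z,w)=0$ for some $w\in W$.

\section{An application of independence}
We fix $x\in\Lambda$ and we set, for any integer $k\geq0$,
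$$B_k\,=\,\big\{\,y\in\Lambda:t(x,y)\leq k\,\big\}\,.$$

\begin{lemma}
\label{restart}
Let $B\subset\Lambda$ be such that $P(B_k=B)>0$. For any $z\in B$ and
$W\subset\Lambda$,
$$P\big(B_{k+1}\cap W\neq\varnothing\,\big|\,B_k=B\big)\,\geq\,
P(z\longrightarrow W)\,.$$
\end{lemma}

\begin{proof}
The event $\{B_k=B\}$ depends only on the sites of $B$. Indeed, suppose that it
occurs, and modify the configuration outside $B$. A path from $x$ which had cost
at most $k$ lies in $B$, so its cost is unchanged. A path from $x$ which leaves
$B$, stopped at its first site outside $B$, had cost larger than $k$, and this cost
is unchanged too, because the last site is not charged. Thus we still have $B_k=B$.

Let $G$ be the event that $z\longrightarrow W$ in the configuration obtained by
opening all the sites of $B$. This event contains $\{z\longrightarrow W\}$. It
depends only on the sites outside $B$, so it is independent of $\{B_k=B\}$.
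Suppose that both $G$ and $\{B_k=B\}$ occur. Take a path realizing $G$, let
$w\in W$ be its endpoint and let $u$ be its last site in $B$. The sites strictly
between $u$ and $w$ are open, whence
$$t(x,w)\,\leq\,t(x,u)+t(u,w)\,\leq\,k+1\,.$$
The conditional probability in the statement is therefore at least $P(G)$.
\end{proof}

\section{A single cubic box}
For $a\in\{0,\dots,n\}$ and $z=(z_1,z_2,z_3)\in\Lambda$, we define
$$f(a)\,=\,\Big(\frac{a}{n+1-a}\Big)^2\,,\qquad
V(z)\,=\,f(|z_1|)+f(|z_2|)+f(|z_3|)\,.$$
The function $f$ is increasing. It is divided by at least $4$ when the distance
$a$ to the center is halved, and also when the distance $n+1-a$ to the exterior is
doubled. We have $V(0)=0$ and
\begin{equation}
\label{range}
\forall z\in\Lambda\setminus\{0\}\qquad n^{-2}\,\leq\,V(z)\,\leq\,3n^2\,.
\end{equation}

\begin{lemma}
\label{cube}
Let $z\in\Lambda$ and
$W(z)=\big\{\,w\in\Lambda:V(w)\leq\frac{11}{12}V(z)\,\big\}$. Then
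$$P\big(z\longrightarrow W(z)\big)\,\geq\,\frac{\theta}{24}\,.$$
\end{lemma}

\begin{proof}
If $z=0$, then $z\in W(z)$ and there is nothing to prove. Otherwise, by symmetry,
we may assume that $z=(r,z_2,z_3)$ with $r\geq1$ and $0\leq z_2,z_3\leq r$. We set
$$m\,=\,\min\Big(n-r,\,\Big\lfloor\frac{r-1}2\Big\rfloor\Big)\,,\qquad
s\,=\,r-m-1\,.$$
Then $0\leq m\leq s<r$, and the box $\Gamma=z+\Lambda(m)$ is included in $\Lambda$.
If $m=n-r$, then $n+1-s=2(n+1-r)$. If not, then $s\leq r/2$.
In both cases, $f(s)\leq f(r)/4$. Consider the square
$$Q\,=\,\big\{\,w\in\Z^3:w_1=s,\quad z_i-m\leq w_i\leq z_i
\text{ for }i=2,3\,\big\}\,.$$
If $w\in Q$, then $|w_i|\leq\max(z_i,s)$ for $i=2,3$. Hence $w\in\Lambda$ and
$$V(w)\,\leq\,3f(s)+f(z_2)+f(z_3)\,\leq\,V(z)-\frac{f(r)}4
\,\leq\,\frac{11}{12}V(z)\,,$$
where the last step uses $V(z)\leq3f(r)$. Thus $Q\subset W(z)$.

With probability $\theta$, the site $z$ belongs to an infinite open cluster, and
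then an open path in $\Gamma$ joins $z$ to a neighbour of a site outside $\Gamma$.
The sites outside $\Gamma$ having a neighbour in $\Gamma$ are covered by $24$ images
of $Q$ under the symmetries of $\Gamma$, four for each face (these four coincide
when $m=0$). By symmetry and the union bound, with probability at least
$\theta/24$, an open path in $\Gamma$ joins $z$ to a neighbour of a site of $Q$.
This implies that $z\longrightarrow Q$.
\end{proof}

\section{Completion of the proof of theorem~\ref{main}}
Let $x\in\Lambda$ and let $M_k$ be the minimum of $V$ over $B_k$. The sets $B_k$
increase, so $M_{k+1}\leq M_k$. We condition on $B_k=B$, and we apply
lemmas~\ref{restart} and~\ref{cube} to a site $z$ which minimizes $V$ over $B$, with
$W=W(z)$. With conditional probability at least $\theta/24$, we have
$M_{k+1}\leq\frac{11}{12}M_k$. Averaging over $B$, we obtain
$$E(M_{k+1})\,\leq\,\Big(1-\frac{\theta}{288}\Big)E(M_k)\,.$$
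By \eqref{range}, we have $M_0\leq3n^2$, and $M_k\geq n^{-2}$ as long as
$0\notin B_k$. Markov's inequality yields
$$P\big(t(x,0)>k\big)\,\leq\,n^2E(M_k)\,\leq\,3n^4e^{-\theta k/288}\,.$$
We choose $k=\big\lceil288(\alpha+14)(\ln n)/\theta\big\rceil$ and we sum over $x$.
Since $|\Lambda|\leq27n^3$ and $81\leq n^7$,
$$P\big(\exists\,x\in\Lambda\quad t(x,0)>k\big)\,\leq\,
\frac{81n^7}{n^{\alpha+14}}\,\leq\,\frac1{n^\alpha}\,.$$
Outside this event, any two sites $x,y$ of $\Lambda$ are joined to the origin by
paths of cost at most $k$. We follow the first path, and then the second one
backwards. Counting the origin, the resulting path from $x$ to $y$ in $\Lambda$
contains at most
$$2k+1\,\leq\,\frac{576(\alpha+14)}{\theta}\ln n+3\,\leq\,\kappa\ln n$$
closed sites. The theorem is proved.\qed

\end{document}
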